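\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\TT{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}
\def\Id{\mathrm{Id}}
\def\tr{\operatorname{tr}}

\begin{document}
\title{The exact rate of quantum unique ergodicity for cat maps modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a quantum cat map on the $2d$-torus, we determine up to constant factors the largest diagonal matrix element of each Fourier mode, as $N$ runs over the powers of an odd prime. For smooth observables we obtain the optimal equidistribution rates $N^{-1/3}$ and $N^{-2/7}$ when $d=1$ and $d=2$, and the rate $N^{-1/(2d-1)}$ when $d\ge3$.
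\end{abstract}

\section{Introduction}

For integers $d,N\ge1$, let $\mathcal H_N=L^2((\ZZ/N\ZZ)^d)$, and let $\omega(v,w)=v_1\cdot w_2-v_2\cdot w_1$ be the standard symplectic form. A frequency $n=(n_1,n_2)\in\ZZ^{2d}$ gives the function $e_n(x)=e^{2\pi i n\cdot x}$ on $\TT^{2d}$ and the unitary operator
$$T_N(n)\psi(y)=e^{\pi i n_1\cdot n_2/N}e^{2\pi i n_2\cdot y/N}\psi(y+n_1)$$
on $\mathcal H_N$. An observable $f\in C^\infty(\TT^{2d})$ is quantized as $\mathrm{Op}_N(f)=\sum_n\hat f(n)T_N(n)$. If $A\in \mathrm{Sp}(2d,\ZZ)$ and $A\equiv\Id \bmod 2$, there is a unitary operator $U$ with $U^{-1}T_N(n)U=T_N(An)$ for all $n$, called the {\em quantum cat map}; see \cite{Kel2}. (We let $A$ act on frequencies, so the classical map is its transpose.) The equidistribution of its eigenfunctions is measured by
$$\Delta(f,N)=\max_\psi\Big|\langle \mathrm{Op}_N(f)\psi,\psi\rangle-\int_{\TT^{2d}}f\Big|,$$
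where $\psi$ runs over all normalized eigenfunctions of $U$. Throughout the paper we assume, as in \cite{BS1,BS2}, that
\begin{quote}
(H)\quad the characteristic polynomial of $A$ is irreducible over $\QQ$, and no ratio of two distinct eigenvalues is a root of unity.
\end{quote}

Bhakta and Shparlinski \cite{BS1,BS2} posed the problem of proving a good power saving for $\Delta(f,N)$ along explicit sequences of moduli. They take $N=p^k$, where $p>2d$ is a prime modulo which the characteristic polynomial has $2d$ distinct roots. Their latest bound \cite{BS2} is $\Delta(f,N)\le N^{-\eta_d+o(1)}$, with
$$\eta_1=\frac14,\qquad \eta_2=\frac16,\qquad \eta_3=\frac{43}{330},\qquad \eta_d\le\frac{d}{2d^2+d+1}.$$
This leaves the following question open.

\begin{question}\label{q}
How large are the matrix elements really, when $N=p^k$ and $k\to\infty$?
\end{question}

We answer Question \ref{q} for every Fourier mode, every dimension and every odd prime, split or not. The answer is expressed through two orders of vanishing.

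\begin{definition}\label{inv}
Fix an odd prime $p$ and an integer $q\ge1$ with $A^q\equiv\Id\bmod p^{d+3}$. Let $X$ be the $p$-adic logarithm of $A^q$. For $n\in\ZZ^{2d}\setminus\{0\}$, $z\in\ZZ_p^{2d}$ and $t\in\ZZ_p$, put
$$m_j=\omega(n,X^jn),\qquad g_z(t)=\omega(z,Xe^{tX}n)-m_1/2.$$
Let $\nu(n)$ be the least $j\ge3$ with $m_j\ne0$. Let $r(n)$ be the supremum, over $z\in\ZZ_p^{2d}$, of the order of vanishing of $g_z$ at $t=0$.
\end{definition}

These numbers do not depend on $q$. By Lemma \ref{arith} below, $\nu$ is odd and finite, $2\le r\le 2d$ if $m_1\ne0$, and $r=\infty$ if $m_1=0$.

\begin{theorem}\label{exact}
Let $A$ satisfy {\rm(H)}, let $p$ be an odd prime and let $n\ne0$. For $N=p^k$ with $k$ sufficiently large,
$$\Delta(e_n,N)\asymp N^{-\kappa(n)},\qquad
\kappa(n)=\begin{cases} r/(4r-2)&\text{if } m_1m_3\ne0,\\ 1/4&\text{if } m_1=0,\ m_3\neq0,\\ 1/\nu&\text{if } m_3=0.\end{cases}$$
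The implied constants depend only on $A$, $p$ and $n$.
\end{theorem}

The next proposition shows that the first case is typical and that the other two occur.

\begin{proposition}\label{generic}
\begin{enumerate}
\item For every $A$ and $p$, all but $O(H^{2d-1})$ of the frequencies with $\|n\|\le H$ satisfy $m_1m_3\ne0$. For these $\kappa(n)\ge d/(4d-1)$, and $\kappa(p^an)=d/(4d-1)$ for all large $a$.
\item Let $s\ge3$ be odd and $2d=2^s$. There are $A$ satisfying {\rm(H)} and $n\neq0$ such that $\kappa(n)=\min\{1/4,1/s\}$ for every odd prime $p$.
\end{enumerate}
\end{proposition}

Thus typical modes decay faster than $N^{-1/4}$ in every dimension, but no positive exponent is valid for all modes, matrices and dimensions at once. Our upper bounds are uniform enough to be summed over $n$.

\begin{theorem}\label{smooth}
Let $A$ satisfy {\rm(H)}, let $p$ be an odd prime and let $f\in C^\infty(\TT^{2d})$. For $N=p^k$,
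$$\Delta(f,N)\ll_{A,p,f}N^{-\theta_d},\qquad \theta_1=\frac13,\quad\theta_2=\frac27,\quad\theta_d=\frac1{2d-1}\quad(d\ge3).$$
For $d=1,2$ the exponent is optimal for every $A$ and $p$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Equidistribution can fail along special sequences of $N$ \cite{FND}. It holds along a set of density one by \cite{KR} for $d=1$ and \cite{KORS} for $d\ge2$. Power savings for $d=1$ and almost all $N$ are proved in \cite{Bou,OSV}.
\item For $d=1$, Kelmer \cite{Kel1} computed the matrix elements of Hecke eigenfunctions modulo prime powers, and found some of size $N^{-1/3}$.
\item The exponents $1/4$ and $r/(4r-2)$ have real counterparts in the theorems of Greenleaf and Seeger \cite{GS} and of Comech \cite{Com} on Fourier integral operators with one-sided folds. We do not use these theorems. The exactness of localization in a $p$-adic phase space, which we do use, is well known; see \cite{Har,Nel}.
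\end{enumerate}
\end{remark}

We now describe the proof of Theorem \ref{exact}. Following \cite{KR}, we replace $T_N(n)$ by its time average. Modulo $p^k$, the periodic orbit of $n$ under $A^q$ fills the analytic curve $e^{tX}n$, so we must find the norm of an integral of translation operators along this curve. On a short arc these operators commute after a common translation is removed. The arc then acts only on those points $z$ of phase space for which $g_z$ has a zero near the arc or is very small on it. We count the zeros by operator inequalities on the tree of $p$-adic balls, and we control the small values by an uncertainty principle. The resulting sum over the tree is bounded when $\nu\ge5$. Its growth when $\nu=3$ produces the exponent $r/(4r-2)$.

For $d\ge3$ we do not determine the best exponent valid for all smooth $f$. By Theorem \ref{exact}, this involves a problem in transcendence theory.

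\begin{question}
Suppose that the eigenvalues of $A$ generate a multiplicative group of rank $d$. Is $m_1m_3\ne0$ for every $n\ne0$? This would follow from the conjectured algebraic independence of $p$-adic logarithms. It would make $d/(4d-1)$ the optimal exponent for trigonometric polynomials.
\end{question}

\section{Preliminary}

This section collects the tools from $p$-adic analysis and number theory, and sets up the operator calculus.

We write $N=p^k$, $h=1/N$ and $Z=\ZZ_p^{2d}$. For $p$-adic numbers, vectors and matrices, $|\cdot|$ is the $p$-adic sup norm, so $|N|=h$. The Euclidean norm of $n$ is $\|n\|$. Let $\chi$ be the character of $\ZZ_p$ with $\chi(x)=e^{2\pi ix/N}$ for $x\in\ZZ$. A {\em radius} is a number $p^{-i}$ with $i\ge0$. The radius of a ball $I\subset\ZZ_p$, which is also its Haar measure, is denoted by $|I|$. Constants depend only on $A$ and $p$ unless stated otherwise.

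Let $g$ be a power series over $\QQ_p$ converging on $\ZZ_p$. For a ball $I$ and $a\in I$, put
$$\|g\|_I=\max_{j\ge0}|g^{(j)}(a)/j!|\,|I|^j .$$
For $g\ne0$, let $\deg_Ig$ be the largest $j$ attaining the maximum.

\begin{theorem}[{\cite[Chapter 6]{Rob}}]\label{weier}
Let $g\neq0$ and $\tilde I=\{t\in\CC_p:|t-a|\le|I|\}$. Then $\|g\|_I=\max_{\tilde I}|g|$, and $\deg_Ig$ is the number of zeros of $g$ in $\tilde I$, counted with multiplicity. If $\deg_Ig=0$, then $|g|$ is constant on $\tilde I$. If $\|g_1-g\|_I<\|g\|_I$, then $\deg_Ig_1=\deg_Ig$.
\end{theorem}

Note that $|X|\le p^{-d-3}$, so all the matrices $X^j/j!$ are integral.

\begin{lemma}\label{order}
Let $g(t)=b+\omega(z,e^{tX}v)$ with $b\in\ZZ_p$ and $z,v\in Z$. For $a\in\ZZ_p$ and $j>2d$,
$$|g^{(j)}(a)/(j+2)!|\le p^{-1}\max_{1\le i\le2d}|g^{(i)}(a)|.$$
In particular, if $g\ne0$ then $\deg_Ig\le2d$ for every ball $I$.
\end{lemma}

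\begin{proof}
By the Cayley--Hamilton theorem for $p^{-d-3}X$, the matrix $X^j$ is a linear combination of $X,\dots,X^{2d}$ with coefficients divisible by $p^{(d+3)(j-2d)}$. The valuation of $(j+2)!$ is at most $(j+2)/2\le(d+3)(j-2d)-1$.
\end{proof}

\begin{lemma}\label{nonstat}
Let $\Phi:\ZZ_p\to\ZZ_p$ be given by a convergent power series, and let $g=\Phi'$. If $\|g\|_J>ph/|J|$ and $\deg_Jg=0$, then $\int_J\chi(\Phi(t))\,dt=0$.
\end{lemma}

\begin{proof}
For $a\in J$ write $\Phi(a+u)-\Phi(a)=g(a)\big(u+\sum_{j\ge1}\alpha_ju^{j+1}\big)$. Since $|g(a)|=\|g\|_J$, we have $|\alpha_j|(|J|/p)^j\le(j+1)p^{-j}<1$. So the expression in parentheses is an isometry of the ball $|u|\le|J|/p$ onto itself, and it preserves Haar measure. The character $u\mapsto\chi(g(a)u)$ is nontrivial on this ball. Hence the integral vanishes over each subball of $J$ of radius $|J|/p$.
\end{proof}

Put $\gamma(t)=e^{tX}n$ and $F(t)=\omega(n,\gamma(t))=\sum_jm_jt^j/j!$. The matrices $e^{tX}$ are symplectic, so
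\begin{equation}\label{F}
\omega(\gamma(t),\gamma(t'))=F(t'-t),\qquad g_z(a+t)=g_{e^{-aX}z}(t).
\end{equation}
In particular $F$ is odd, and $m_j=0$ for even $j$. Denote the eigenvalues of $A$ in $\CC_p$ by $\lambda_1^{\pm1},\dots,\lambda_d^{\pm1}$, and let $\ell_i=\log\lambda_i^q$. By (H), the eigenvalues $\pm\ell_i$ of $X$ are distinct and nonzero.

\begin{lemma}\label{arith}
\begin{enumerate}
\item For odd $j$ we have $m_j=\sum_{i=1}^dc_i\ell_i^j$. Here the $c_i$ are quadratic forms in $n$ with algebraic coefficients, $|c_i|\ll1$, and $|c_1\cdots c_d|\gg\|n\|^{-2d}$.
\item The vectors $Xn,\dots,X^{2d}n$ form a basis of $\QQ_p^{2d}$. Also $\nu\le2d+1$ and $r\ge\nu-1\ge2$.
\item For all $z\in Z$ we have $\max_{0\le j\le2d}|g_z^{(j)}(0)|\gg|m_1|$. Thus $r\le2d$ if $m_1\neq0$, while $g_0=0$ and $r=\infty$ if $m_1=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $n=\sum_i(n_i^++n_i^-)$ into eigenvectors for $\lambda_i^{\pm1}$. The form $\omega$ pairs the eigenline of $\lambda_i$ only with that of $\lambda_i^{-1}$. This gives the formula in (1), with $c_i=2\omega(n_i^-,n_i^+)$.

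Both $c_1\cdots c_d$ and $\det(n,An,\dots,A^{2d-1}n)$ are nonzero constant multiples of the product of the coordinates of $n$ in an eigenbasis. By irreducibility the determinant is a nonzero integer (see \cite[Lemma 2.4]{YG}). Its size is $O(\|n\|^{2d})$, so its $p$-adic absolute value is $\gg\|n\|^{-2d}$. This proves (1).

The first two claims of (2) now follow from Vandermonde determinants. The last holds because $g_{n/2}=(F'-m_1)/2$.

Since $X$ is invertible, it is a fixed linear combination of $X^2,\dots,X^{2d+1}$. Hence $g_z(0)+m_1/2=\omega(z,Xn)$ is a fixed linear combination of $g_z'(0),\dots,g_z^{(2d)}(0)$. This proves (3).
\end{proof}

The next statement is the special case of the lower bounds of \cite{Gau} for $p$-adic linear forms in logarithms in which the logarithms and the degree are fixed. It is needed only for Theorem \ref{smooth}. Here $H(\xi)$ is the absolute multiplicative Weil height.

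\begin{theorem}[\cite{Gau}]\label{logs}
Let $u_1,u_2\in\CC_p$ be linearly independent over $\QQ$, with $|u_i|\le p^{-4}$ and $e^{u_i}$ algebraic. For every $D$ there is $C=C(u_1,u_2,p,D)$ such that $|u_1-\xi u_2|\ge(2H(\xi))^{-C}$ for all algebraic $\xi\in\CC_p$ of degree at most $D$.
\end{theorem}

For $v\in Z$, let $W(v)=T_N(\tilde v)$, where $\tilde v\in2\ZZ^{2d}$ and $\tilde v\equiv v\bmod N$. Then $W(v)$ depends only on $v\bmod N$, we have $T_N(n)=\pm W(n)$, and
$$W(v)W(w)=\chi(\omega(v,w)/2)W(v+w),\qquad U^{-1}W(v)U=W(Av).$$
Moreover $\tr W(v)=0$ for $v\notin NZ$.

\begin{definition}
A subgroup $NZ\subset\Lambda\subset Z$ is {\em isotropic} if $\omega(\Lambda,\Lambda)\subset N\ZZ_p$. Its {\em cells} are the cosets of $\Lambda^*=\{z\in Z:\omega(z,\Lambda)\subset N\ZZ_p\}$. A function $b:Z\to\CC$ is {\em $\Lambda$-admissible} if it is constant on each cell, and {\em admissible} if this holds for some isotropic $\Lambda$. In that case $b(z)=\sum_{v\in\Lambda/NZ}\hat b(v)\chi(\omega(z,v))$, and we put
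$$Q(b)=\sum_{v\in\Lambda/NZ}\hat b(v)W(v).$$
This operator does not depend on $\Lambda$. We identify sets with their indicator functions.
\end{definition}

On an isotropic $\Lambda$, the map $W$ is a unitary representation of an abelian group. The operator $Q(z+\Lambda^*)$ is the orthogonal projection onto the eigenspace of the character $v\mapsto\chi(\omega(z,v))$, and it is nonzero because its trace is positive. So $Q$ is a $*$-homomorphism on the $\Lambda$-admissible functions, and it preserves inequalities between them. The commutation rule shows that $W(w)$ maps the range of $Q(S)$ onto the range of $Q(S-w)$. The following lemma compares different subgroups.

\begin{lemma}\label{calc}
\begin{enumerate}
\item If $S$ and $S'$ are disjoint admissible sets, then $Q(S)Q(S')=0$. If instead $S\subset S'$, then $Q(S)\le Q(S')$.
\item Let $S,S'$ be cells of isotropic subgroups $\Lambda,\Lambda'$. If $v\in\Lambda$, $v'\in\Lambda'$ and $\omega(v,v')\neq0$, then $\|Q(S)Q(S')\|^2\le h/|\omega(v,v')|$.
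\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the cells $z+\Lambda^*$ and $z'+\Lambda'^*$ are disjoint, then $z-z'\notin\Lambda^*+\Lambda'^*=(\Lambda\cap\Lambda')^*$. So for some $v\in\Lambda\cap\Lambda'$ the operator $W(v)$ acts by different scalars on the two ranges, which are therefore orthogonal. Now sum over cells. The second claim follows by taking the complement of $S'$.

(2) We may assume $M=|\omega(v,v')|/h>1$. Take unit vectors $\psi,\psi'$ in the two ranges. The vectors $W(jv')\psi$, $0\le j<M$, are eigenvectors of $W(v)$ with distinct eigenvalues, so they are orthonormal. Their inner products with $\psi'$ all have the same modulus. Bessel's inequality gives $M|\langle\psi,\psi'\rangle|^2\le1$.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{exact}}

For a ball $I$ put
$$\cA_I=\int_IW(\gamma(t))\,dt,\qquad \cA=\cA_{\ZZ_p},\qquad \cM=\frac1q\sum_{i=0}^{q-1}\int_{\ZZ_p}W(A^i\gamma(t))\,dt.$$
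For an eigenfunction $\psi$ we have $\langle W(n)\psi,\psi\rangle=\langle\cA\psi,\psi\rangle=\langle\cM\psi,\psi\rangle$. The operator $\cM$ is the average of $U^{-i}W(n)U^i$ over a full period, so it preserves the eigenspaces of $U$. The numerical radius of an operator is at least half its norm. Therefore
\begin{equation}\label{norms}
\|\cM\|/2\le\Delta(e_n,N)\le\|\cA\|.
\end{equation}

The failure of commutativity along the curve is measured by
$$\phi(\rho)=\max_{j\ \mathrm{odd}}|m_{j+2}/j!|\,\rho^j,\qquad 0\le\rho\le1.$$
For a radius $\rho$ this is the norm of $F''$ on the ball $|t|\le\rho$. By Lemma \ref{order} applied to $F''$, only indices $j<2d$ attain the maximum when $\rho>0$, and there is $C_0\ge1$ such that
\begin{equation}\label{phi}
\phi(\rho)\le p^{2d}\phi(\rho/p),\qquad |F(t)-m_1t|\le C_0|t|^2\phi(|t|).
\end{equation}
Also $|m_j|\rho^{j-2}\le\phi(\rho)\le\rho^{\nu-2}\le\rho$ for $j\ge3$.

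\begin{lemma}\label{lattice}
Let $I$ be a ball, and let $\mu$ be a power of $p$ with $\mu\ge h$ and $\mu^2\ge h\phi(|I|)$. Choose $a\in I$ and $x,y\in\ZZ_p$ with $|x|=h/\mu$ and $|y|=|I|$. Let $\Lambda(I,\mu)$ be generated by $NZ$ and the vectors $xy^j\gamma^{(j+1)}(a)/j!$, $j\ge0$. Then $\Lambda(I,\mu)$ is isotropic and independent of $a$. Two points $z,z'$ lie in the same cell if and only if $\|g_z-g_{z'}\|_I\le\mu$.
\end{lemma}

\begin{proof}
By (\ref{F}), the pairing of the generators with indices $i$ and $j$ has absolute value
$$|x|^2|I|^{i+j}|m_{i+j+2}/(i!\,j!)|\le|x|^2\phi(|I|)\le h.$$
The Taylor coefficients of $g_z-g_{z'}$ at $a$ are $\omega(z-z',\gamma^{(j+1)}(a))/j!$. This gives the description of the cells, and the cells determine the subgroup.
\end{proof}

Let $\Phi_z(t)=\omega(z,\gamma(t))-m_1t/2$, so that $\Phi_z'=g_z$.

\begin{lemma}\label{arc}
Let $J$ be a ball with $C_0|J|^2\phi(|J|)\le h$, and let $a\in J$. The subgroup $\Lambda_J$ generated by $NZ$ and the vectors $\gamma(t)-\gamma(a)$, $t\in J$, is isotropic. Moreover
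$$\cA_J=W(\gamma(a))Q(b_J),\qquad b_J(z)=\int_J\chi(\Phi_z(t)-\Phi_z(a))\,dt,$$
and $b_J$ is $\Lambda_J$-admissible.
\end{lemma}

\begin{proof}
By (\ref{phi}), $F(u)\equiv m_1u\bmod N$ for $|u|\le|J|$. So for $t,t'\in J$,
$$\omega(\gamma(t)-\gamma(a),\gamma(t')-\gamma(a))=F(t'-t)-F(a-t)-F(t'-a)\equiv0\bmod N.$$
For the same reason $W(\gamma(t))=W(\gamma(a))\,\chi(-m_1(t-a)/2)\,W(\gamma(t)-\gamma(a))$. Integrate this identity over $J$.
\end{proof}

We first prove the lower bound.

\begin{proposition}\label{lower}
For large $k$ we have $\|\cM\|\gg_n\max\{h^{1/\nu},h^{r/(4r-2)}\}$, where $r/(4r-2)$ means $1/4$ if $r=\infty$.
\end{proposition}

\begin{proof}
Suppose that $z\in Z$, that $\eta$ and $R$ are radii, and that with $I=\{|t|\le R\}$ we have
\begin{equation}\label{cond}
\eta\le R/p,\qquad C_0\eta^2\phi(R)\le h,\qquad\|g_z\|_I\le h/\eta.
\end{equation}
Suppose also that $\eta\to0$ and $\eta/h\to\infty$ as $k\to\infty$. We claim that $\|\cM\|\ge q^{-1}(\eta R)^{1/2}$ for large $k$.

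Put $\Lambda=\Lambda(I,h/\eta)$ and $P=Q(z+\Lambda^*)$. Let $J\subset I$ be a ball of radius $\eta$, and let $a\in J$. Expand at $a$ and use $|j+1|^{-1}(\eta/R)^j\le1$. For $t\in J$ this gives $\gamma(t)-\gamma(a)\in\Lambda$ and $|\Phi_z(t)-\Phi_z(a)|\le h$. Hence Lemma \ref{arc} yields
$$\cA_JP=\eta W(\gamma(a))P.$$

For large $k$ every $v\in\Lambda$ has $|v|\le\eta|Xn|$, whereas $|\gamma(t)-\gamma(a)|=|t-a||Xn|$. So $\gamma(t)\in\gamma(a)+\Lambda$ only for $t\in J$. Each curve $A^i\gamma$ is an orbit of the compact group $\{e^{tX}\}$. It is therefore either $\gamma$ with a shifted parameter, or at a fixed positive distance from $\gamma$. Consequently, for large $k$, the terms $W(v)$ of $\cM$ with $v\in\gamma(a)+\Lambda$ add up to $c\cA_J$ with $c\ge1/q$.

If $v-v'\notin\Lambda$, then $\tr(PW(v-v'))=0$, so $W(v)P$ and $W(v')P$ are orthogonal for the Hilbert--Schmidt inner product. There are $R/\eta$ balls $J$, whence
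$$\|\cM\|^2\tr P\ge\|\cM P\|_{\rm HS}^2\ge q^{-2}(R/\eta)\eta^2\tr P.$$
This proves the claim.

We apply the claim twice, with a small constant $\varepsilon>0$. First take $z=n/2$, $R\asymp h^{1/\nu}$ and $\eta\asymp\varepsilon R$. Then $\phi(R)\le R^{\nu-2}$ and $\|g_z\|_I\le R^{\nu-1}$. So (\ref{cond}) holds, and $\|\cM\|\gg h^{1/\nu}$.

Next take $z$ with $g_z$ vanishing to order $r$, and take $R\asymp h^{1/(2r-1)}$ and $\eta\asymp\varepsilon(h/R)^{1/2}$. If $r=\infty$, this means $z=0$ and $R=1$, and then $g_z=0$. Otherwise $\|g_z\|_I\le R^r$. Since $r\ge2$ and $\phi(R)\le R$, condition (\ref{cond}) holds again. We get $\|\cM\|\gg(hR)^{1/4}\asymp h^{r/(4r-2)}$.
\end{proof}

We turn to the upper bound, where all constants will be independent of $n$. Let $\delta$ be the largest radius with $C_0\delta^2\phi(\delta)\le h$. Then
\begin{equation}\label{delta}
\delta\gg h^{1/3},\qquad |m_j|\delta^j\le h\quad(j\ge3).
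\end{equation}
We assume $\delta<1$; the case $\delta=1$ will be trivial. Then $\delta^2\phi(\delta)\asymp h$. From now on all balls have radius at least $\delta$.

For a radius $\rho\ge\delta$, let $\mu(\rho)$ be the least power of $p$ that is at least $C_1(h\phi(\rho))^{1/2}$. The constant $C_1\ge p^d$ is chosen so large that $\mu(\delta)\ge ph/\delta$. For a ball $I$ define
$$Y_I=\{z\in Z:\|g_z\|_I\le\mu(|I|)\},\qquad
D_I(z)=\begin{cases}\deg_Ig_z,&z\notin Y_I,\\0,&z\in Y_I,\end{cases}$$
and let $S_I=Y_I\cup\{D_I\ge1\}$. By Lemma \ref{lattice} and Theorem \ref{weier}, $Y_I$ is empty or a single cell of $\Lambda(I,\mu(|I|))$, and $D_I$ and $S_I$ are admissible for this subgroup. If $z\notin S_I$, then $|g_z|$ is constant on $\tilde I$ and larger than $\mu(|I|)$. Since $\mu$ is nondecreasing,
\begin{equation}\label{nest}
S_J\subset S_I\qquad\text{whenever }J\subset I.
\end{equation}

\begin{lemma}\label{count}
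For a ball $I_0$ and a radius $\rho$ with $\delta\le\rho\le|I_0|$,
$$\sum_{J\subset I_0,\ |J|=\rho}Q(S_J)\le2d\Big(\Id+\sum_{I\subset I_0,\ |I|\ge\rho}Q(Y_I)\Big).$$
\end{lemma}

\begin{proof}
Let $|I|>\delta$, and let $J$ run over the $p$ maximal proper subballs of $I$. The discs $\tilde J$ are disjoint subsets of $\tilde I$. Counting zeros and using Lemma \ref{order}, we get
$$\sum_JD_J\le D_I+2d\,\mathbf 1_{Y_I}.$$
By (\ref{phi}) and $C_1\ge p^d$, the subgroup $\Lambda(I,\mu(|I|/p))$ is isotropic. Every function in this inequality is admissible for that one subgroup, so the inequality survives the application of $Q$. Sum these operator inequalities over all $I\subset I_0$ with $|I|>\rho$. The lemma then follows from $Q(D_{I_0})\le2d\,\Id$ and $Q(S_J)\le Q(D_J)+Q(Y_J)$.
\end{proof}

Let $\tau$ be the largest real number in $[0,1]$ such that $\phi(\rho)=|m_3|\rho$ on $[0,\tau]$. On $(\tau,1]$ the function $\phi(\rho)/\rho^3$ is nondecreasing. For $R\ge\delta$ put
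$$L(R)=\max\{1,\min\{R,\tau\}/\delta\}.$$

\begin{lemma}\label{flat}
For every ball $I_0$ we have $\big\|\sum_{I\subset I_0}Q(Y_I)\big\|\ll L(|I_0|)^{1/2}$.
\end{lemma}

\begin{proof}
Call a radius {\em critical} if the maximum defining $\phi$ is attained there by two indices. There are fewer than $d$ critical radii, and $|F''(t)|=\phi(|t|)$ if $|t|$ is not critical. Choose a point $t_I$ in each ball $I$. Colour $I$ by the digits of $t_I$ in those positions $i$ for which $p^{-i}$ is critical. There are at most $p^d$ colours, so it suffices to treat the balls of one colour.

Let $I,J$ have the same colour and radii $\rho,\rho'$. Let $\sigma$ be the radius of the smallest ball containing both. There are $t\in I$ and $t'\in J$ with $|F''(t'-t)|\gg\phi(\sigma)$. Indeed, if $I$ and $J$ are disjoint, then $\sigma=|t_I-t_J|$ is not critical. If they are nested, we can make $|t'-t|$ a noncritical radius in $[p^{-d}\sigma,\sigma]$ and use (\ref{phi}).

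The subgroups $\Lambda(I,\mu(\rho))$ and $\Lambda(J,\mu(\rho'))$ contain vectors $x\gamma'(t)$ and $x'\gamma'(t')$ with $|x|=h/\mu(\rho)$ and $|x'|=h/\mu(\rho')$. Their pairing is $-xx'F''(t'-t)$. So Lemma \ref{calc}(2) gives
$$\|Q(Y_I)Q(Y_J)\|\ll\phi(\rho)^{1/4}\phi(\rho')^{1/4}\phi(\sigma)^{-1/2}.$$

The norm of a sum of projections $P_I$ equals that of the block matrix $(P_IP_J)$, which is at most the norm of the scalar matrix $(\|P_IP_J\|)$. We apply Schur's test to the latter with weights $|I|^{1/2}$. Given $I$, $\sigma$ and $\rho'$, there are at most $\sigma/\rho'$ balls $J$. With $R=|I_0|$ and $w(\rho)=\rho^{1/2}\phi(\rho)^{-1/4}$, the norm is therefore
$$\ll\max_{\delta\le\rho\le R}\ \sum_{\rho\le\sigma\le R}\frac{w(\sigma)}{w(\rho)}\sum_{\delta\le\rho'\le\sigma}\frac{w(\sigma)}{w(\rho')},$$
where all variables run over radii. Below $\tau$ the function $w$ is a multiple of $\rho^{1/4}$. Above $\tau$ the function $\rho^{1/4}w(\rho)$ is nonincreasing. So each of the two sums is bounded by a constant times its largest ratio, and every ratio is at most $L(R)^{1/4}$.
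\end{proof}

Write $\Sigma(I_0)=\sum_{J\subset I_0,\,|J|=\delta}Q(S_J)$.

\begin{lemma}\label{total}
Let $G$ be an admissible set and let $R\ge\delta$ be a radius. Suppose that $Y_I\cap G=\emptyset$ for all $I\subset I_0$ with $|I|>R$. Then $\|Q(G)\Sigma(I_0)Q(G)\|\ll L(R)^{1/2}$.
\end{lemma}

\begin{proof}
If $R\ge|I_0|$, combine Lemmas \ref{count} and \ref{flat}. Otherwise put $P=Q(G)$. By Lemma \ref{calc}(1), $Q(Y_I)P=0$ for $I\subset I_0$ with $|I|>R$. Let $I_1$ run over the subballs of $I_0$ of radius $pR$. Lemma \ref{count} gives $\sum_{I_1}PQ(S_{I_1})P\le2d\,\Id$.

By (\ref{nest}) and Lemma \ref{calc}(1), the range of $Q(Y_I)$ lies in that of $Q(S_{I_1})$ when $I\subset I_1$. So Lemma \ref{flat} gives
$$\sum_{I\subset I_1}Q(Y_I)\le C\,L(R)^{1/2}Q(S_{I_1}).$$
Thus $\|\sum_{I\subset I_0}PQ(Y_I)P\|\ll L(R)^{1/2}$. Now apply Lemma \ref{count} with $\rho=\delta$.
\end{proof}

Let $R_0$ be the largest radius of a ball $I$ with $Y_I\ne\emptyset$. For odd $j\ge3$, let $R_j$ be the largest radius $\rho\ge\delta$ with $|m_j|\rho^{j-1}\le\mu(\rho)$. In either definition the value is $\delta$ if there is no such radius.

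\begin{lemma}\label{two}
For every odd $j\ge3$ with $m_j\ne0$,
\begin{align}
\|\cA\|&\ll\max\{\delta,(\delta\tau)^{1/2}\},\label{first}\\
\|\cA\|&\ll|m_j|^{-1}\delta\,L(R_j)^{1/4}L(R_0)^{1/4}.\label{second}
\end{align}
\end{lemma}

\begin{proof}
Let $|J|=\delta$. By Lemma \ref{nonstat}, $b_J$ vanishes outside $S_J$. So $\cA_J=\cA_JQ(S_J)$ by Lemmas \ref{arc} and \ref{calc}(1). Replacing $n$ by $-n$ turns $\cA_J$ into $\cA_J^*$ and $g_z$ into $g_{-z}$. It leaves $m_j$, $\phi$, $R_0$ and $R_j$ unchanged. Hence $\cA_J=Q(-S_J)\cA_JQ(S_J)$.

Let $\Sigma^-$ denote $\Sigma$ for the frequency $-n$. Since $\|\cA_J\|\le\delta$, the Cauchy--Schwarz inequality gives, for all $\psi,\psi'\in\mathcal H_N$,
\begin{equation}\label{CS}
|\langle\cA_{I_0}\psi,\psi'\rangle|\le\delta\,\langle\Sigma(I_0)\psi,\psi\rangle^{1/2}\langle\Sigma^-(I_0)\psi',\psi'\rangle^{1/2}.
\end{equation}
Lemma \ref{total} with $I_0=\ZZ_p$, $G=Z$ and $R=1$ now proves (\ref{first}).

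For (\ref{second}) we may assume $\delta\le|m_j|$ and $h<|m_j|$, since otherwise the right side is $\gg1$. Put
$$I_0=\{|t|\le|m_j|\},\qquad G=\{z:|\omega(z,X^jn)|\ge|m_j|\}.$$
The complement of $G$ is a cell of the isotropic subgroup generated by $NZ$ and $N(pm_j)^{-1}X^jn$. So $P=Q(G)$ is defined.

For $t\in I_0$ we have $|e^{tX}-\Id|<|m_j|$. This has two consequences. First, $|g_z^{(j-1)}(t)|\ge|m_j|$ for $z\in G$. Hence $\|g_z\|_I\ge|m_j||I|^{j-1}$ for $I\subset I_0$, and Lemma \ref{total} applies to $G$ with $R=R_j$. It also applies to the set $Z$ with $R=R_0$. Both statements hold for $-n$ as well. So (\ref{CS}) gives
$$\|\cA_{I_0}P\|+\|P\cA_{I_0}\|\ll\delta\,L(R_j)^{1/4}L(R_0)^{1/4}.$$
Second, $|\omega(\gamma(t),X^jn)|=|m_j|$. Hence translation by $-\gamma(t)$ sends the complement of $G$ into $G$, and
$$\cA_{I_0}=\cA_{I_0}P+P\cA_{I_0}(\Id-P).$$
Finally, $\cA$ is a sum of $|m_j|^{-1}$ conjugates of $\cA_{I_0}$ by powers of $U^q$. This proves (\ref{second}).
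\end{proof}

\begin{proposition}\label{upper}
There is $C\ge1$ such that the following hold for all $n\ne0$ and all $k$.
\begin{enumerate}
\item If $5\le j\le2d+1$ and $m_j\ne0$, then $\|\cA\|\ll|m_j|^{-C}h^{1/j}$.
\item If $m_3\ne0$, then $\|\cA\|\ll|m_3|^{-C}h^{1/4}$.
\item Let $m_3\ne0$ and $2\le l\le2d$. If $\beta=\min_{z\in Z}\max_{0\le i\le l}|g_z^{(i)}(0)|$ is positive, then $\|\cA\|\ll(\beta|m_3|)^{-C}h^{l/(4l-2)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\delta=1$, then $|m_j|\le h$ for all $j\ge3$, and the bounds follow from $\|\cA\|\le1$. Assume $\delta<1$. In each case we write $\lesssim$ for an inequality up to a factor $O(|m_j|^{-O(1)})$, with $j=3$ in (2) and (3). By (\ref{delta}), $\delta\lesssim h^{1/j}$.

Let $j\ge7$. If $\tau\le\delta$, then (\ref{first}) suffices. Otherwise put $y=(\delta\tau)^{1/2}\le\tau$. We have $|m_j|\tau^{j-2}\le\phi(\tau)=|m_3|\tau$, and so
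$$|m_j|y^j\le|m_j|\delta^3\tau^{j-3}\le|m_3|\delta^3\le h.$$
Thus (1) again follows from (\ref{first}).

Let $j=5$. If $\tau\le h^{1/5}$, use (\ref{first}). Suppose $\tau>h^{1/5}$. The definition of $\tau$ gives $|m_5|\tau^2\le|m_3|\le\tau^2$. Hence
$$\delta\lesssim(h/\tau^2)^{1/3},\qquad\phi(\rho)\le\max\{\tau^2\rho,\rho^3\}.$$
The inequality $|m_5|\rho^4\le\mu(\rho)$ then forces $\rho\lesssim\max\{(h\tau^2)^{1/7},h^{1/5}\}=(h\tau^2)^{1/7}$. So $\delta L(R_5)\lesssim(h\tau^2)^{1/7}$ and $\delta L(R_0)\lesssim\tau$. By (\ref{second}),
$$\|\cA\|\lesssim(h/\tau^2)^{1/6}(h\tau^2)^{1/28}\tau^{1/4}=h^{17/84}\tau^{-1/84}\le h^{1/5}.$$

Let $j=3$. Since $\mu(\rho)\ll(h\rho)^{1/2}$, we have $R_3\lesssim h^{1/3}\ll\delta$. So (\ref{second}) gives
$$\|\cA\|\lesssim\delta^{3/4}R_0^{1/4}\lesssim(hR_0)^{1/4}.$$
As $R_0\le1$, this proves (2). In case (3), formula (\ref{F}) shows that $\|g_z\|_I\ge\beta|I|^l$ for all $z$ and $I$. If $Y_I\ne\emptyset$, then $\beta|I|^l\ll(h|I|)^{1/2}$. Hence $R_0\lesssim\beta^{-1}h^{1/(2l-1)}$, and (3) follows.
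\end{proof}

\noindent{\bf Proof of Theorem \ref{exact}.}
The lower bound follows from (\ref{norms}) and Proposition \ref{lower}. For the upper bound use (\ref{norms}) and Proposition \ref{upper}. If $m_3=0$, apply part (1) with $j=\nu$. If $m_1=0$ and $m_3\ne0$, apply part (2). If $m_1m_3\ne0$, apply part (3) with $l=r$. Here $\beta>0$ by the definition of $r$ and the compactness of $Z$.\qed

\subsection{Proof of Proposition \ref{generic} and Theorem \ref{smooth}}

\noindent{\bf Proof of Proposition \ref{generic}.}
(1) For odd $j$, the bilinear form $\omega(v,X^jw)$ is symmetric and nondegenerate. So $m_1m_3$ is a nonzero polynomial of degree $4$ in $n$, and it has $O(H^{2d-1})$ integer zeros with $\|n\|\le H$. For the remaining $n$ we have $r\le2d$, that is, $\kappa(n)\ge d/(4d-1)$.

By Lemma \ref{arith}(2), there is a unique $z(n)\in\QQ_p^{2d}$ with
$$\omega(z(n),Xn)=m_1/2,\qquad\omega(z(n),X^jn)=0\quad(2\le j\le2d).$$
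We have $z(p^an)=p^az(n)$, which lies in $Z$ for large $a$. Then $r(p^an)=2d$.

(2) Choose hyperbolic matrices $A_1,\dots,A_s\in\mathrm{SL}(2,\ZZ)$, congruent to $\Id$ modulo $2$, whose eigenvalues $\epsilon_i^{\pm1}$ generate a field of degree $2^s$. Let $A=A_1\otimes\cdots\otimes A_s$. Since $s$ is odd, the tensor product of the symplectic forms is alternating and unimodular. It is therefore the standard form in a suitable integral basis.

The Galois group inverts the $\epsilon_i$ independently. So they are multiplicatively independent, and the eigenvalues $\prod_i\epsilon_i^{\pm1}$ of $A$ are all conjugate. Thus (H) holds.

Let $n$ be a tensor product of nonzero vectors in $\ZZ^2$, and choose $q$ suitable for $A$ and for all the $A_i$. Then $F=F_1\cdots F_s$, where $F_i$ is the function attached to the $i$-th factor. Each $F_i$ has a simple zero at $0$, by Lemma \ref{arith}(1) with $d=1$. Hence $m_1=0$ and $\nu=s$.\qed

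\medskip
To sum over all frequencies we need polynomial lower bounds for the $m_j$.

\begin{lemma}\label{dioph}
There is $C$ such that for all $n\ne0$ we have $|m_1|,|m_3|\gg\|n\|^{-C}$ if $d\le2$, and $\max_{3\le j\le2d-1}|m_j|\gg\|n\|^{-C}$ if $d\ge2$.
\end{lemma}

\begin{proof}
For $d=1$ this is Lemma \ref{arith}(1). Let $d\ge2$, and number the eigenvalues so that $|\ell_d|$ is maximal.

The numbers $\ell_1$ and $\ell_d$ are linearly independent over $\QQ$. Indeed, $\lambda_1$ and $\lambda_d$ are conjugate and are not roots of unity, so they have the same height, which exceeds $1$. A relation $\lambda_1^{qa}=\lambda_d^{qb}$ thus forces $a=\pm b$, and then $a=b=0$ by (H). So Theorem \ref{logs} applies to $\ell_1,\ell_d$. The $c_i$ lie in a fixed number field and have height $\ll\|n\|^2$. For $d=2$, taking $\xi=-c_2/c_1$ gives the bound for $m_1$.

It remains to bound the maximum. Consider the $d-1$ polynomials
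$$P_j(c,\xi)=c_d+\sum_{i=1}^{d-1}c_i\xi_i^j,\qquad j=3,5,\dots,2d-1,$$
and the point $x=(\ell_i/\ell_d)_{i<d}$. Then $P_j(c,x)=m_j/\ell_d^j$. Let $\varepsilon=\max_j|P_j(c,x)|$. The $x_i^2$ are distinct and nonzero, so the Jacobian determinant $\mathcal J$ with respect to $\xi$ at $x$ is a nonzero constant times $c_1\cdots c_{d-1}$. Thus $|\mathcal J|\gg\|n\|^{-2d}$.

We are done unless $\varepsilon$ is less than a small constant times $|\mathcal J|^2$. In that case Hensel's lemma gives a common zero $\xi$ of the $P_j(c,\cdot)$, with nonzero Jacobian, such that $|\xi-x|\ll\varepsilon/|\mathcal J|$.

Let $V$ be the variety over $\QQ$ of all pairs $(c,\xi)$ at which the $P_j$ vanish and the Jacobian does not. Its projection to $c$ has finite fibres. So on each irreducible subvariety of $V$, the coordinate $\xi_1$ satisfies an equation over $\ZZ[c]$ whose leading coefficient does not vanish identically there. By induction on the dimension, we obtain a finite list of polynomials $E\in\ZZ[c,T]$ such that at every point of $V$ one of them satisfies $E(c,\xi_1)=0$ and $E(c,\cdot)\ne0$.

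Hence our $\xi_1$ has bounded degree and height $\ll\|n\|^{O(1)}$. Theorem \ref{logs} gives $|x_1-\xi_1|\gg\|n\|^{-O(1)}$, and therefore $\varepsilon\gg\|n\|^{-O(1)}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{smooth}.}
If $d\le2$, apply Proposition \ref{upper}(3) with $l=2d$, noting that $\beta\gg|m_1|$ by Lemma \ref{arith}(3). If $d\ge3$, apply Proposition \ref{upper}(1) or (2) with the index $j$ that attains the maximum in Lemma \ref{dioph}. In both cases (\ref{norms}) and Lemma \ref{dioph} give $\Delta(e_n,N)\ll\|n\|^{O(1)}N^{-\theta_d}$. The Fourier coefficients of $f$ decay faster than any power, so
$$\Delta(f,N)\le\sum_{n\ne0}|\hat f(n)|\,\Delta(e_n,N)\ll_fN^{-\theta_d}.$$

For $d\le2$ we have $\theta_d=d/(4d-1)$. By Proposition \ref{generic}(1) and Theorem \ref{exact}, this rate is attained by some $e_n$. It is then attained, for infinitely many $k$, by the real or the imaginary part of $e_n$. So the exponent is optimal for real observables too.\qed

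\section{References}
\begingroup
\renewcommand{\section}[2]{}
\endgroup

\end{document}
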